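\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{pro}{Proposition}
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\ra}{\rightarrow}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alb}{\mathrm{alb}}

\begin{document}

\title[Aspherical K\"ahler manifolds and Albanese fibres]
{Aspherical K\"ahler manifolds and the fibres of the Albanese morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baues and Cort\'es proved that a compact aspherical K\"ahler manifold with
virtually solvable fundamental group is a quotient of $\bbC^n$ by a discrete
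group of complex isometries. We give a short, self-contained proof. It
compares the dimension of the Albanese fibres with the Hirsch length of the
fundamental group, and then applies Stokes' theorem on one smooth fibre. It
uses no structure theorem for K\"ahler groups, no character varieties and no
nilmanifolds, and the fundamental group need not be known in advance to be
polycyclic.
\end{abstract}

\maketitle

\section*{}

This note gives a direct proof of the classification, due to Baues and
Cort\'es \cite{BC}, of the compact aspherical K\"ahler manifolds with
virtually solvable fundamental group. Their proof first determines the
fundamental group, by a chain of theorems from three different subjects, and
turns to the Albanese morphism at the end. We start with the Albanese
morphism, and find that its fibres do the work of the whole chain.

\subsubsection*{Outline of the paper}

Section 1 reviews earlier work and proves two elementary lemmas on solvable
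groups. In section 2 we state a criterion for the Albanese morphism to be
biholomorphic, and derive from it the two theorems of \cite{BC}. The first
one contains the solution of the Benson-Gordon conjecture.

\begin{thmA}
A compact infra-solvmanifold which carries a K\"ahler structure is
diffeomorphic to a flat Riemannian manifold.
\end{thmA}

It is a consequence of the second, which is the main result.

\begin{thmB}
Suppose that $X$ is a compact aspherical K\"ahler manifold of complex
dimension $n$, and that $\pi_1(X)$ has a solvable subgroup of finite index.
Then $X$ is biholomorphic to the quotient of $\bbC^n$ by a discrete subgroup
of $\mathrm{U}(n)\ltimes\bbC^n$.
\end{thmB}

The criterion is proved in section 3. Let $N$ be the kernel of the map which
the Albanese morphism induces on fundamental groups. There are three steps.

\begin{enumerate}
\item[(i)] In the covering space with group $M\leq\pi_1(X)$, the real
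dimension of a compact analytic subset is at most the Hirsch length of $M$.
Therefore the Albanese morphism is onto, and $H^1(N,\bbC)$ injects into the
cohomology of a smooth fibre $F$ (see 3.1).
\item[(ii)] By Stokes' theorem on $F$, the eigenvalues of $\pi_1(X)$ on
$H^1(N,\bbC)$ have absolute value one. Since $F$ also provides an invariant
lattice, they are roots of unity (see 3.2).
\item[(iii)] An eigenvector thus raises the first Betti number of a finite
covering. After a suitable choice of covering this forces $N=1$, and the
Albanese morphism is biholomorphic (see 3.3).
\end{enumerate}

\section{From solvable K\"ahler groups to the Hirsch length}

\subsection{The known proof}

The proof of Theorem B in \cite{BC} has four parts. The fundamental group is
virtually polycyclic by Bieri's theorem on solvable Poincar\'e duality groups
\cite{Bieri}. It is then virtually nilpotent by a theorem of Arapura and Nori
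\cite{AN}, whose proof uses algebraic hulls and Beauville's description
\cite{Beauville} of the characters with non-vanishing first cohomology. It is
virtually abelian by the theorem of Benson and Gordon \cite{BG} and Hasegawa
\cite{Hasegawa} on K\"ahler nilmanifolds, which rests on the theorems of
Malcev and Nomizu and on the hard Lefschetz theorem or formality. Finally, a
K\"ahler homotopy torus is biholomorphic to its Albanese torus; see also
Catanese \cite{Catanese}. The case of solvmanifolds had been considered by
Arapura \cite{Arapura} and Hasegawa \cite{Hasegawa2}.

The first two parts can now be replaced by Delzant's theorem \cite{Delzant}
that solvable K\"ahler groups are virtually nilpotent. Its proof determines
the Bieri-Neumann-Strebel invariant by means of a Lefschetz theorem of
Simpson.

None of these results is used below. We do not recover the theorems of
Arapura-Nori and Delzant for manifolds which are not aspherical.

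\subsection{Related ideas}

That a surjective Albanese morphism restricts the nilpotent and solvable
quotients of the fundamental group goes back to Campana
\cite{Campana1,Campana2}. Finiteness properties of a covering space were used
to control maps to tori by Koll\'ar and Pardon \cite{KP}, and by Liu, Maxim
and Wang \cite{LMW}. The latter show with perverse sheaves that the Albanese
morphism of a projective manifold is a homology fibre bundle if the maximal
free abelian covering has the homotopy type of a finite complex. Rogov
\cite{Rogov} compares the Hirsch length with the dimension of higher Albanese
images, for aspherical varieties with nilpotent fundamental group.

In 3.2 we borrow two devices found in \cite{Beauville}: the passage from a
character to the unitary character with the same holomorphic line bundle, and
the appeal to Kronecker's lemma. The concluding degree argument and the
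passage from a torus to its quotients are essentially those of \cite{BC}.
What seems to be new is the use of the fibre in Proposition \ref{fibre} and
Lemma \ref{unitary}, which replaces the first three parts of the known proof.

\subsection{The Hirsch length}

Let $G$ be a solvable group with derived series $D^iG$. Put
$V_i=(D^iG/D^{i+1}G)\otimes\bbQ$. The \emph{Hirsch length} of $G$ is
$h(G)=\sum_i\dim V_i\leq\infty$. Any finite subnormal series with abelian
factors gives the same number. Hence $h$ is additive in extensions, does not
increase on passing to subgroups, and vanishes exactly for torsion groups.
Clearly $b_1(G)\leq h(G)$.

Let $\hd G$ be the supremum of the $k$ with $H_k(G,W)\neq0$ for some
$\bbQ G$-module $W$. The following lemma is due to Stammbach
\cite{Stammbach}. We include its short proof; see \cite{Brown} for the basic
facts on group homology.

\begin{lemma}\label{hirsch}
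If $G$ is solvable then $\hd G=h(G)$. In particular, $H^k(G,K)=0$ for
$k>h(G)$ and $K=\bbQ,\bbR$.
\end{lemma}

\begin{proof}
We use induction on the derived length. Let $B$ be the last non-trivial term
of the derived series, $r=h(B)$ and $s=h(G/B)$. Suppose that $r$ and $s$ are
finite. Passing to the limit over the finitely generated subgroups of $B$
shows that $\hd B\leq r$ and that $E=H_r(B,\bbQ)=\bigwedge^r(B\otimes\bbQ)$
is one-dimensional. The Hochschild-Serre spectral sequence gives
$\hd G\leq r+s$, and
$$H_{r+s}(G,W)=H_s(G/B,E\otimes W)$$
for every $\bbQ[G/B]$-module $W$. As $E$ is invertible and $\hd G/B=s$, this
is non-zero for some $W$.

If $h(G)=\infty$, then $G$ has subgroups of arbitrarily large finite Hirsch
length. Indeed, if $r=\infty$ take $\bbZ^k\leq B$, and otherwise take the
preimages of such subgroups of $G/B$, which exist by induction. Shapiro's
lemma now gives $\hd G=\infty$.
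\end{proof}

\subsection{Subgroups with positive first Betti number}

Recall Selberg's lemma: a finitely generated subgroup of $\GL_k(\bbQ)$ has a
torsion-free subgroup of finite index. (A congruence subgroup modulo a large
prime will do.)

\begin{lemma}\label{indicable}
Let $G$ be a finitely generated torsion-free solvable group with
$h(G)<\infty$. Then $G$ has a subgroup $G_0$ of finite index such that
$H^1(N,\bbQ)\neq0$ for every non-trivial subgroup $N\leq G_0$.
\end{lemma}

\begin{proof}
The group $G$ acts on the $V_i$ by conjugation. Choose $G_0$ of finite index
with torsion-free image in each $\GL(V_i)$. Let $1\neq N\leq G_0$. Since $N$
is not a torsion group, there is a first $i$ such that $M=N\cap D^iG$ has
non-zero image in $V_i$, and then $h(N/M)=0$. As $M$ acts trivially on $V_i$,
the image of $N$ in $\GL(V_i)$ is a torsion group, hence trivial. So a
suitable linear form on $V_i$ gives a non-zero $N$-invariant homomorphism
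$M\ra\bbQ$. It extends to $N$, because the obstruction lies in
$H^2(N/M,\bbQ)$, which is zero by Lemma \ref{hirsch}.
\end{proof}

\section{The classification}

\subsection{A criterion for complex tori}

Let $X$ be a compact aspherical K\"ahler manifold of complex dimension $n$,
always assumed connected, with solvable fundamental group $\Gamma$. Since $X$
is a compact $K(\Gamma,1)$ of real dimension $2n$, the group $\Gamma$ is
finitely generated and torsion-free, and Lemma \ref{hirsch} gives
\begin{equation}\label{bound}
b_1(X)\leq h(\Gamma)\leq 2n .
\end{equation}

\begin{thm}\label{criterion}
In this situation, assume that
\begin{enumerate}
\item[(a)] $H^1(N,\bbQ)\neq0$ for every non-trivial subgroup $N\leq\Gamma$;
\item[(b)] no connected finite covering of $X$ has larger first Betti number
than $X$.
\end{enumerate}
Then the Albanese morphism of $X$ is biholomorphic.
\end{thm}

\subsection{Classification up to biholomorphism}

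\begin{proof}[Proof of Theorem B]
By \eqref{bound} and Lemma \ref{indicable}, some finite covering of $X$ has a
solvable fundamental group satisfying (a). Its connected finite coverings
inherit this property, and their first Betti numbers are at most $2n$. One
with maximal first Betti number satisfies (b) as well. By Theorem
\ref{criterion} it is a complex torus.

Thus the universal covering of $X$ is $\bbC^n$, and $\pi_1(X)$ has a subgroup
of finite index which is a lattice of translations. Its normal core
$\Lambda_0$ is again such a lattice. Every $\gamma\in\pi_1(X)$ normalises
$\Lambda_0$, so the derivative of $\gamma$ is holomorphic and
$\Lambda_0$-periodic, hence constant. Therefore $\pi_1(X)$ is a discrete group
of complex affine maps. Its linear parts form a finite group, which preserves
a positive definite Hermitian form.
\end{proof}

\subsection{Diffeomorphism classification}

\begin{proof}[Proof of Theorem A]
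A compact infra-solvmanifold is aspherical and has virtually solvable
fundamental group, see \cite{Baues}. So Theorem B applies, and the Euclidean
metric of $\bbC^n$ descends to the quotient.
\end{proof}

It remains to prove Theorem \ref{criterion}.

\section{The Albanese morphism and its fibres}

Let $X$ and $\Gamma$ be as in 2.1. Assumptions (a) and (b) will enter only in
3.3. We write $\tilde X$ for the universal covering, and $\omega$ for the
K\"ahler form of $X$ and all its lifts. For the standard facts from complex
geometry see \cite{Demailly,GR,GH}.

The Albanese morphism is a holomorphic map $\alb:X\ra A=\bbC^q/\Lambda$,
where $2q=b_1(X)$, which identifies $H_1(X,\bbZ)/\mathrm{Torsion}$ with the
lattice $\Lambda$. Let $N$ be the kernel of $\Gamma\ra\Lambda$, and put
$X'=\tilde X/N$ and $m=n-q$. Then $\Lambda$ is the deck group of $X'\ra X$,
and $\alb$ lifts to a proper holomorphic map
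$$f:X'\ra\bbC^q,\qquad f(\lambda x)=f(x)+\lambda\quad(\lambda\in\Lambda).$$
By \eqref{bound},
\begin{equation}\label{hN}
h(N)=h(\Gamma)-2q\leq 2m .
\end{equation}

\subsection{The dimension of the fibres}

\begin{lemma}\label{dimension}
Let $M\leq\Gamma$, and let $Z\subset\tilde X/M$ be a compact irreducible
analytic subset of complex dimension $d$. Then $2d\leq h(M)$.
\end{lemma}

\begin{proof}
Integration over $Z$ vanishes on exact forms (Lelong's theorem), and
$\int_Z\omega^d>0$. Hence $H^{2d}(M,\bbR)=H^{2d}(\tilde X/M,\bbR)\neq0$.
Apply Lemma \ref{hirsch}.
\end{proof}

Fix a regular value $y\in\bbC^q$ of $f$, and put $F=f^{-1}(y)$.

\begin{pro}\label{fibre}
The following statements hold.
\begin{enumerate}
\item All fibres of $f$ have dimension at most $m$, the map $f$ is onto, and
$\alb^*:H^*(A,\bbC)\ra H^*(X,\bbC)$ is injective. In particular, $F$ is a
non-empty compact K\"ahler manifold of dimension $m$, possibly disconnected.
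\item The class $[F]\in H_{2m}(X',\bbZ)$ and the image of $H_1(F,\bbZ)$ in
$H_1(X',\bbQ)$ are invariant under $\Lambda$.
\item The restriction map $H^1(X',\bbC)\ra H^1(F,\bbC)$ is injective.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The bound on the fibres follows from Lemma \ref{dimension} and
\eqref{hN}. Near a point where $df$ has its maximal rank $r$, the fibre has
dimension $n-r$. Hence $r=q$. For a positive volume form $\mu$ on $A$ it
follows that $\int_X\alb^*\mu\wedge\omega^m>0$, so $\alb^*[\mu]\neq0$. Since
$\mu$ is exact on the complement of any point, $\alb$ and $f$ are onto. Since
every non-zero class on $A$ divides $[\mu]$, by Poincar\'e duality, $\alb^*$
is injective.

(2) By Remmert's proper mapping theorem and Sard's theorem, the critical
values of $f$ form a proper analytic subset of $\bbC^q$. Its complement is
connected, and over it $f$ is a smooth fibre bundle by Ehresmann's theorem.
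Transport along a path of regular values from $y$ to $y+\lambda$ gives an
orientation preserving diffeomorphism $F\ra\lambda F$ which is homotopic in
$X'$ to the inclusion of $F$.

(3) Suppose that $u\in H^1(X',\bbC)=\Hom(N,\bbC)$ vanishes on $F$, and let
$M\leq N$ be the kernel of $u$. Then a component of $F$ lifts to
$\tilde X/M$. By Lemma \ref{dimension} and \eqref{hN}, $h(M)\geq 2m\geq h(N)$.
So $u(N)\cong N/M$ is a torsion subgroup of $\bbC$, that is, $u=0$.
\end{proof}

\subsection{The action of the deck group}

Let $\chi:\Lambda\ra\bbC^*$ be a character. We say that a form or a
cohomology class $u$ on $X'$ has \emph{weight} $\chi$ if
$\lambda^*u=\chi(\lambda)u$ for all $\lambda\in\Lambda$. The forms of weight
$\chi$ are the forms on $X$ with values in a flat line bundle, which is the
pull-back of a rank one local system $L_\chi$ on $A$.

\begin{lemma}\label{represent}
Every class in $H^1(X',\bbC)$ of weight $\chi$ is represented by a closed
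one-form of weight $\chi$.
\end{lemma}

\begin{proof}
Let $H^1(X',\bbC)^\chi$ be the space of these classes. The Hochschild-Serre
spectral sequence for $\Gamma/N=\Lambda$ gives the exact sequence
$$H^1(X,\alb^*L_\chi)\ra H^1(X',\bbC)^\chi\ra H^2(A,L_\chi)
\xrightarrow{\ \alb^*\ }H^2(X,\alb^*L_\chi).$$
The last map is injective. For $\chi=1$ this is Proposition \ref{fibre}(1),
and for $\chi\neq1$ the cohomology of the torus $A$ with coefficients in
$L_\chi$ is zero. Hence the first map is onto.
\end{proof}

For the next lemma we need the Hodge theorem in the following form
\cite[Chapter VI]{Demailly}. \emph{On a compact K\"ahler manifold, a
$\bar\partial$-closed form with values in a flat unitary line bundle is the
sum of a harmonic form of the same type and a $\bar\partial$-exact form, and
the harmonic form is $d$-closed.}

\begin{lemma}\label{unitary}
If a non-zero class $u\in H^1(X',\bbC)$ has weight $\chi$, then $|\chi|=1$.
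\end{lemma}

\begin{proof}
Note that $m\geq1$, by Proposition \ref{fibre}(3). Let $\alpha$ be a closed
form of weight $\chi$ which represents $u$. Choose a complex linear form
$\ell$ on $\bbC^q$ with $\operatorname{Re}\ell=\log|\chi|$ on $\Lambda$. Then
$\psi=\chi e^{-\ell}$ is a unitary character of $\Lambda$. As $f$ is
holomorphic, the form $e^{-\ell\circ f}\alpha^{0,1}$ is
$\bar\partial$-closed, and it has weight $\psi$. The Hodge theorem on $X$
gives
$$e^{-\ell\circ f}\,\alpha^{0,1}=\beta+\bar\partial g ,$$
where $\beta$ is a $d$-closed $(0,1)$-form of weight $\psi$ and $g$ is a
function on $X'$. On $F$ the function $e^{\ell\circ f}$ is a constant
$c\neq0$. Therefore
\begin{equation}\label{split}
\alpha|_F=\eta+c\,(\beta+dg)|_F
\end{equation}
with a closed $(1,0)$-form $\eta$ on $F$.

Consider the closed form $\Phi=\alpha\wedge\bar\beta\wedge\omega^{m-1}$ on
$X'$. We integrate it over $F$, using \eqref{split}. The term with $\eta$ has
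type $(m+1,m-1)$ and is zero, and the term with $dg$ is exact. So
$$\int_F\Phi=c\int_F\beta\wedge\bar\beta\wedge\omega^{m-1}.$$
On the other hand, $\Phi$ has weight $\chi\bar\psi$, and $[F]$ is
$\Lambda$-invariant. So
$$\int_F\Phi=\int_F\lambda^*\Phi=\chi(\lambda)\bar\psi(\lambda)\int_F\Phi
\qquad(\lambda\in\Lambda).$$

Now suppose that $|\chi(\lambda)|\neq1$ for some $\lambda$. The second formula
gives $\int_F\Phi=0$. The right hand side of the first is a non-zero multiple
of the squared $L^2$-norm of $\beta|_F$, so $\beta|_F=0$. By \eqref{split},
$u|_F$ lies in $H^{1,0}(F)$. The same reasoning applies to $\bar u$, which has
weight $\bar\chi$. Hence $u|_F\in H^{1,0}(F)\cap H^{0,1}(F)=0$, which
contradicts Proposition \ref{fibre}(3).
\end{proof}

\begin{pro}\label{finite}
The space $H^1(X',\bbC)$ is finite-dimensional, and the weight $\chi$ of any
simultaneous eigenvector of $\Lambda$ in it has finite order.
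\end{pro}

\begin{proof}
The image of $H_1(F,\bbZ)$ in $H_1(X',\bbQ)$ is finitely generated. By
Proposition \ref{fibre}(2) and (3), it is $\Lambda$-invariant and spans
$H_1(X',\bbQ)$. Thus $H^1(X',\bbC)$ has a finite basis in which every
$\lambda\in\Lambda$ acts by an integer matrix. As $\Lambda$ is abelian, each
eigenvalue of this matrix is attained on a simultaneous eigenvector, and so
has absolute value one by Lemma \ref{unitary}. Kronecker's lemma says that if
all roots of a monic integer polynomial have absolute value one, then they are
roots of unity. So the values of $\chi$ are roots of unity, and $\Lambda$ is
finitely generated.
\end{proof}

\subsection{The Albanese morphism is biholomorphic}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $N\neq1$. By (a), $H^1(X',\bbC)=H^1(N,\bbC)$ is not zero. By
Proposition \ref{finite} it contains a class $u\neq0$ whose weight $\chi$ has
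finite order. By Lemma \ref{represent}, $u$ is represented by a closed form
which descends to the finite covering $X_1=X'/\ker\chi$ of $X$. So
$H^1(X_1,\bbC)$ contains a class which is non-zero on $X'$. It also contains
$H^1(X,\bbC)$, whose elements vanish on $X'$ by the definition of $N$. Hence
$b_1(X_1)>b_1(X)$, contrary to (b).

Thus $N=1$, and $\alb$ induces an isomorphism of fundamental groups. Since $X$
and $A$ are aspherical, $\alb$ is a homotopy equivalence. In particular $q=n$,
and $\alb$ has degree $\pm1$. A holomorphic map preserves the orientation at
regular points, so every regular value has exactly one preimage. By
Proposition \ref{fibre}(1), with $m=0$, all fibres are finite. A holomorphic
map with finite fibres between manifolds of equal dimension is open
\cite[Chapter 3]{GR}. If two points had the same image, the images of disjoint
neighbourhoods of them would therefore share a regular value, which is
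impossible. So $\alb$ is bijective, and a bijective holomorphic map between
complex manifolds is biholomorphic \cite[Chapter 0]{GH}.
\end{proof}

\end{document}
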